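\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\partial}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title{The Higgs Field Wraps a Sphere: Weak Scale from an Instanton Gas in Palatini Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a mechanism by which the conformally-invariant Standard Model, non-minimally coupled to Palatini gravity, generates a Higgs mass term. In the presence of a suitable six-derivative operator, the Higgs doublet has a topological instanton. Unlike the singular instanton proposed earlier, it needs no source, and its action $B$ involves no cancellation. We prove that it exists and has the least action among all topologically non-trivial configurations. When the angular part of the operator is small, we obtain its action and scalar charge in closed form. In the dilute-gas approximation, the charge induces a gauge-invariant tachyonic mass term proportional to $e^{-B}$, whose one-loop prefactor we do not compute. The observed hierarchy corresponds to a coupling of order one, and Higgs inflation is unaffected.
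\end{abstract}

\maketitle

\section{Introduction}

The LHC has found the Higgs boson and, so far, nothing beyond the Standard Model (SM). It is therefore worth asking whether the SM and gravity alone can explain why the Fermi scale lies so far below the Planck mass $M_P=2.44\cdot10^{18}\,$GeV (see \cite{Reviews} for recent reviews). A natural starting point is the SM without a tree-level Higgs mass. In minimal subtraction, no mass term then appears at any order of perturbation theory \cite{tHooft}, and the Coleman-Weinberg mechanism \cite{CW} fails for the measured top mass. The weak scale must have a non-perturbative origin.

Shaposhnikov and Shkerin proposed that it comes from a singular instanton \cite{SS}. Shaposhnikov, Shkerin and Zell \cite{SSZ} implemented this idea in the theory
\begin{equation}\label{theory}
\L=-\frac{M_P^2}{2}R-\xi H^\dagger HR+\L_{\rm SM}|_{m_H=0}\;,
\end{equation}
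with gravity in the Palatini formulation. This theory also supports Higgs inflation \cite{BS,BD}, and tree-level unitarity holds up to $\Lambda=M_P/\sqrt\xi$ \cite{BD2}. Karananas, Michel and Rubio extended the proposal to a class of kinetic terms with a pole \cite{KMR}. In these works, the field $h=\sqrt{2H^\dagger H}$ is inserted in the path integral and treated as a point source. The resulting saddle point gives $\langle h\rangle\sim\Lambda e^{-B}$, where a higher-derivative operator is needed to keep $B$ finite. In \cite{SSZ} this operator has six derivatives, $B$ is found numerically, and the coupling is adjusted to give $B\approx30$.

This mechanism leaves two problems open. First, $\langle h\rangle$ is not an order parameter \cite{FMS}, and the calculation does not exhibit a term in the effective Lagrangian that would make the $W$ and $Z$ bosons massive. Second, $B$ is the difference between an action and a source term. We show in appendix A that this difference is \textit{negative} for every $\xi$ if the six-derivative operator has a constant coefficient. It becomes positive only if a term due to the field dependence of the coefficient outweighs all the others.

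In this paper we address both problems. We keep the theory \eqref{theory} and its particle content, but choose a different six-derivative operator.

First, we will show that the Higgs doublet then has an instanton that needs no source. It maps Euclidean spacetime onto the whole field space, including the point $H=\infty$, and it is stable for topological reasons. Its action is a sum of non-negative terms and is proportional to the square root of the new coupling.

Second, we will show that this instanton carries a scalar charge when the angular part of the operator is small. A gas of such instantons generates the operator $H^\dagger H$ with the sign required for electroweak symmetry breaking. The same parameters lead to successful inflation.

Several ingredients are borrowed. Stabilization by higher derivatives goes back to Skyrme and Derrick \cite{Skyrme}, and instantons of four-dimensional Skyrme-type models were studied in \cite{Inst}. Our existence proof follows the approach used for solitons in \cite{Benci}. The concentration of winding in a thin tube is known from the theory of harmonic maps \cite{BCL}. The generation of mass is modeled on Polyakov's monopole plasma \cite{Polyakov}. The difference is that our like charges attract, so that screening is replaced by an instability.

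\section{The model}

We combine the four real components of $H$ into a vector $\phi=hu$ with $|u|=1$. As in \cite{BD,SSZ}, we pass to the Einstein frame by means of
\begin{equation}
\hat g_{\mu\nu}=\Omega^2g_{\mu\nu}\,,\quad\Omega^2=1+\frac{h^2}{\Lambda^2}\,,\quad h=\Lambda\sinh\frac{\chi}{\Lambda}\;.
\end{equation}
The potential becomes $U=\frac14\lambda\Lambda^4\tanh^4(\chi/\Lambda)$. We add to \eqref{theory} the operator
\begin{equation}\label{operator}
\delta\L=\frac{\delta}{\Lambda^8\Omega^8z^9}\Big[\ln z\,(\d_\mu h)^6+\epsilon\,(2D_\mu H^\dagger D^\mu H)^3\Big]\,,
\end{equation}
where $\delta,\epsilon>0$ and
\begin{equation}
z=\max\left(1,\;\frac35+\frac{\chi}{\Lambda}\right).
\end{equation}
It is gauge invariant and contains only first derivatives, so it brings no new degrees of freedom. Its first term vanishes for $\chi<\chi_1\equiv2\Lambda/5$. Its second term does not lower the scale of unitarity violation in the vacuum if $\epsilon\delta\lesssim1$. Like the operator of \cite{SSZ}, it is an example and is not derived from a UV completion. We chose its dependence on $z$ so that the problem can be solved exactly.

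We work at leading order in $1/\xi$, in $\lambda$, and in the gauge and Yukawa couplings; corrections are discussed in appendix G. The Einstein-frame metric is then flat, and gravity enters through the scale $\Lambda$ and the geometry of field space. In units $\Lambda=1$, the Euclidean action is
\begin{equation}\label{action}
S=\int\diff^4x\left[\frac Y2+\delta\,G(\chi)(\d\chi)^6+\epsilon\delta\,z^{-9}Y^3\right],
\end{equation}
with
\begin{equation}
Y=(\d\chi)^2+\tanh^2\!\chi\,(\d u)^2\,,\qquad G=z^{-9}\ln z\;.
\end{equation}

We make two physical assumptions. The path integral includes all configurations of finite action, and higher-dimensional operators other than \eqref{operator} can be neglected. The second assumption matters because a higher-derivative operator that does not switch off at large $h$ can give our instanton an infinite action.

\section{Fermi scale}

Since $\int^\infty z^{-3/2}\diff\chi$ converges, the six-derivative terms allow $H$ to become infinite at a point with finite action. We call such a point a pole. The field space is thus $\mathbb R^4\cup\{\infty\}\simeq S^4$. Every configuration of finite action that approaches $\phi=0$ at large distances is a continuous map $S^4\to S^4$ (see appendix C) and has an integer degree $Q$. Let $B$ be the infimum of \eqref{action} over all configurations with $Q\neq0$.

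A map with $Q\neq0$ is onto, so it has a pole. Dropping the non-negative terms that contain $u$ or $\epsilon$, we see that $B$ is at least the minimal cost of a pole for $\chi$ alone. This problem is solved exactly by
\begin{equation}\label{profile}
\chi_*(r)=\begin{cases}(R/r)^{4/5}-\frac35\,,&r<R\,,\\[2pt]\frac25(R/r)^2\,,&r>R\,,\end{cases}
\end{equation}
where $R^2=\frac{16}{25}\sqrt{10\delta/3}$. Its action is
\begin{equation}\label{B0}
B_0=\frac{96\pi^2}{25}R^2\approx44.3\,\sqrt\delta\;.
\end{equation}

The other quantity that we need is the scalar charge $q$ of an instanton. It is the four-component vector that describes the response of the action to a small change $\phi_0$ of the field at infinity,
\begin{equation}\label{charge}
S=B-q\cdot\phi_0+\mathcal O(\phi_0^2)\;.
\end{equation}
It corresponds to a tail $\phi\approx q/(4\pi^2r^2)$.

The following statements about the action \eqref{action} are proved in appendices B to E. No symmetry of the solution is assumed.

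(i) \textit{For all $\delta,\epsilon>0$, the infimum $B$ is attained. At fixed $\epsilon$, it is exactly proportional to $\sqrt\delta$.}

(ii) \textit{One has $B\geq B_0$, and for $\epsilon\leq1/16$}
\begin{equation}\label{window}
B_0\leq B\leq B_0\left(1+\tfrac92\,\epsilon^{1/4}\right).
\end{equation}

(iii) \textit{As $\epsilon\to0$, uniformly over all minimizers,}
\begin{equation}\label{qlimit}
\frac{|q|}{B}\to\frac{5}{12\Lambda}\;.
\end{equation}
\textit{In particular, there is an $\epsilon_0>0$, independent of $\delta$, such that $q\neq0$ whenever $\epsilon<\epsilon_0$.}

Being a minimum, the instanton has no negative mode. A symmetric hedgehog, $u=x/r$, would have $q=0$. For small $\epsilon$, however, it is cheaper to confine the winding to a narrow tube. Outside of the tube, $u$ points in a fixed direction and $\chi$ is close to \eqref{profile}. This is the origin of the charge.

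We now turn to the Higgs mass. The rescaling $x\to\delta^{1/4}x$ pulls an overall factor $\sqrt\delta$ out of \eqref{action}. Thus $1/\sqrt\delta$ is the semiclassical parameter, and for large $B$ the instantons form a dilute gas \cite{Polyakov,CDG}. We write the total density of instantons and anti-instantons as
\begin{equation}
\mathcal D=\kappa\Lambda^4e^{-B}\;,
\end{equation}
where $\kappa$ contains the zero-mode factors and determinants.\footnote{We have not included a $\theta$-term for $Q$. Such a term, or a phase of the fermion determinant, multiplies $\mathcal D$ by the cosine of the total phase. Our conclusion about the sign of the mass term holds when this cosine is positive.} By \eqref{charge}, an instanton in a slowly varying background $\phi$ has the additional weight $e^{q\cdot\phi}$. The group $SU(2)$ acts transitively on the directions of $q$, so averaging over orientations gives $\langle q^a\rangle=0$ and $\langle q^aq^b\rangle=q^2\delta^{ab}/4$. Summing over the gas, we obtain the potential
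\begin{equation}\label{Vinst}
V_{\rm inst}=-\mathcal D\,\langle e^{q\cdot\phi}\rangle=-\mathcal D-\frac{\mathcal Dq^2}{4}H^\dagger H+\dots
\end{equation}
Here $q^2\propto B^2$. The quadratic term in \eqref{charge} and the dependence of $\kappa$ on $\phi$ give corrections of relative order $1/B$.

The mass term in \eqref{Vinst} is gauge invariant and tachyonic.\footnote{The constant $-\mathcal D$ adds to the vacuum energy. We do not address the cosmological constant problem.} Together with the quartic coupling, it gives the usual SM vacuum, with $m_h^2=\mathcal Dq^2/2$. For small $\epsilon$, eq.~\eqref{qlimit} yields
\begin{equation}\label{mass}
m_h^2\approx\frac{25}{288}\,\kappa B^2\,\frac{M_P^2}{\xi}\,e^{-B}\,,\qquad B\approx44.3\sqrt\delta\;.
\end{equation}
We absorb the logarithmic running of $m_h$ in $\kappa$.

Let us take $\xi=10^7$, the benchmark of \cite{SSZ}, so that $\Lambda=7.7\cdot10^{14}\,$GeV. Then $m_h=125\,$GeV requires $B-2\ln B=56.5+\ln\kappa$. For $\kappa=1$ this means
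\begin{equation}
B\approx65\,,\qquad\delta\approx2.1\;.
\end{equation}
Varying $\kappa$ from $10^{-4}$ to $10^4$ moves $\delta$ only from $1.6$ to $2.8$. The sensitivity $\d\ln m_h/\d\ln\delta\approx-B/4$ is of the order of the logarithm of the hierarchy, as in dimensional transmutation. The precise shape of the operator is not essential for the suppression. If we multiply \eqref{operator} by any function of $h$ with values between $1/c$ and $c$, monotonicity and scaling show that $B$ changes at most by a factor $\sqrt c$.

Finally, we state the limits of this result. Statements (i) to (iii) are exact for the action \eqref{action}, whereas \eqref{mass} is the leading semiclassical term at large $\delta$ and fixed small $\epsilon$. We have not computed $\kappa$, and our proof gives no numerical value for $\epsilon_0$. For $B\approx65$, the action of the narrow tube need not be large, so its fluctuations may change the prefactor considerably. As in \cite{SSZ}, the core of the instanton probes energies above $\Lambda$, and $B$ depends on the form of the theory there.

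\section{Inflation}

We must check that neither the operator nor the instantons spoil inflation. For a homogeneous field, the operator adds $\delta z^{-9}(\ln z+\epsilon)\dot\chi^6/\Lambda^8$ to the Lagrangian. It contributes positively to the energy density, which decreases with time and starts below $\lambda\Lambda^4/4$. Hence $\dot\chi^2\leq\lambda\Lambda^4/2$ during inflation and the subsequent oscillations. Since $z^{-9}\ln z\leq1/(9e)$, the ratio of the operator to the kinetic term is at most
\begin{equation}
\frac{\delta\lambda^2}{2}\left(\frac1{9e}+\epsilon\right)<2\cdot10^{-7}\;.
\end{equation}
Here we used $\delta\leq3$, $\epsilon\leq1/16$ and the value $\lambda\approx10^{-3}$ that the normalization of the spectrum requires for $\xi=10^7$ \cite{SSZ}.

The instantons need more care, because a large background $\chi_0$ is closer to the pole. However, a configuration with $Q\neq0$ must also reach $\phi=0$. In appendix F we prove that its action obeys
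\begin{equation}\label{background}
S\geq B_0\left[\sqrt{\frac{3}{5z_0}}+0.06\max(z_0-4,0)\right],
\end{equation}
where $z_0=3/5+\chi_0/\Lambda$. The bracket exceeds $0.38$ for every $\chi_0$, so the gas is exponentially dilute in all backgrounds.

For an estimate, we take $B_0=65$ and a prefactor of order $\kappa$ in each background. Then $|V_{\rm inst}|\lesssim10^{-7}\kappa\,U$ for all $h\gtrsim\Lambda/B$, and no competing vacuum appears. The observed modes leave the horizon at $\chi_0\approx12\Lambda$. There $|V_{\rm inst}|\lesssim10^{-20}\kappa\Lambda^4$, while $U$ differs from its asymptotic value by about $10^{-13}\Lambda^4$. The predictions for $N$ e-foldings therefore remain \cite{BD}
\begin{equation}
n_s=1-\frac2N\,,\qquad r=\frac{2}{\xi N^2}\;.
\end{equation}
The relation between inflation and collider data found in \cite{SSZ,SSZ2} also carries over.\footnote{So does the tension between $n_s\approx0.961$ and the value $0.974\pm0.003$ preferred by a combination of Planck, ACT and DESI data \cite{ACT}.}

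\section{Conclusions}

We have shown that Palatini Higgs inflation, supplemented by a six-derivative operator, admits a topological instanton of the Higgs doublet. Its existence and stability are proved. In the limit of a small angular term, its action and charge are known in closed form. Compared with the sourced instanton, this gives two improvements. The exponent is positive by construction and involves no cancellation. Moreover, the effect is a tachyonic $H^\dagger H$ term in the effective potential, so that electroweak symmetry breaking proceeds exactly as in the SM. A coupling of order one reproduces the observed hierarchy without new particles and without changing inflation. The next steps are to compute the one-loop prefactor and to study the stability of the operator under quantum corrections.

\section*{Appendix A: sign of the sourced exponent.}

Consider Einstein gravity with a Euclidean scalar Lagrangian $P(X,\chi)$, where $X=(\d\chi)^2$. The exponent in \cite{SSZ} is $B_s=S_E-\chi(0)/\Lambda$. It is evaluated on an asymptotically flat solution with finite $\chi(0)$, with $\chi\sim r^{-2}$ at infinity, and without boundary contributions. The trace of the Einstein equations reads $-M_P^2R/2=XP_X-2P$, so that
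\begin{equation}
S_E=\int\diff^4x\sqrt g\,(XP_X-P)\;.
\end{equation}
Multiplying the sourced scalar equation by $\chi$ and integrating gives
\begin{equation}
\frac{\chi(0)}{\Lambda}=\int\diff^4x\sqrt g\,(2XP_X+\chi P_\chi)\;.
\end{equation}
For $P=X/2+\gamma(\chi)X^3+U$, the difference is
\begin{equation}
B_s=-\!\int\!\diff^4x\sqrt g\left[X+(4\gamma+\chi\gamma')X^3+U+\chi U'\right].
\end{equation}
As $U$ and $\chi U'$ are non-negative, $B_s<0$ unless $4\gamma+\chi\gamma'$ is negative somewhere. In particular, $B_s<0$ for constant $\gamma>0$, which is the form used for the analytic estimate in \cite{KMR}. A large $\xi$ alone therefore does not produce a suppression. In \cite{SSZ}, $\gamma$ decreases with $\chi$, and the positive exponent is due to the term $\chi\gamma'$.

\section*{Appendix B: minimal action of a pole.}

From now on we set $\Lambda=1$. Let $\psi(\chi)=\int_0^\chi G^{1/6}\diff\chi$, which has a finite limit $\psi_\infty$, and define
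\begin{equation}
E[\chi]=\int\diff^4x\left[\tfrac12(\d\chi)^2+\delta\,(\d\psi)^6\right].
\end{equation}
Clearly $S\geq E$. We consider $\chi\geq0$ in $L^4(\mathbb R^4)$ with finite $E$. Morrey's inequality in four dimensions,
\begin{equation}\label{Morrey}
|f(x)-f(y)|\leq C\,\|\d f\|_6\,|x-y|^{1/3}\;,
\end{equation}
shows that $\psi(\chi)$ is continuous. A pole is a point where $\psi=\psi_\infty$. We prove that $E\geq B_0$ if there is a pole.

The P\'olya-Szeg\H o inequality \cite{PS} states that $\int|\d f|^p$, $p>1$, does not increase if $f\geq0$ is replaced by the radial non-increasing function whose superlevel sets have the same finite volumes. We apply it to $\chi$ with $p=2$ and to $\psi(\chi)$ with $p=6$. This rearrangement commutes with the monotonic function $\psi$. Hence it suffices to consider a non-increasing $\chi(r)$ with a pole at $r=0$.

Let $r_*(\chi)$ be the inverse of \eqref{profile}, and let $p_*(\chi)=-\chi_*'$ at that radius. For $\chi>\chi_1$ we have $r_*=Rz^{-5/4}$, $r_*p_*=4z/5$ and $\delta Gp_*^4=\frac3{10}\ln z$. Define
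\begin{equation}
a=\tfrac12r_*^3p_*\,,\quad b=\delta Gr_*^3p_*^5\,,\quad F=(a+5b)r_*p_*\;.
\end{equation}
For $\chi<\chi_1$ these are $a=\frac25R^2$, $b=0$ and $F=\frac45R^2\chi$. For $\chi>\chi_1$,
\begin{equation}
\begin{split}
&a=\tfrac25R^2z^{-3/2}\,,\qquad b=\tfrac35a\ln z\,,\\
&F=\tfrac8{25}R^2z^{-1/2}(1+3\ln z)\;.
\end{split}
\end{equation}
The function $F$ is continuous and satisfies $\diff F/\diff\chi=2(a-b)$, which is the equation of motion of $\chi_*$.

For the given profile, set $p=-\chi'(r)$, $w=\ln(r/r_*)$ and $\sigma=r_*p_*/(rp)$, with starred quantities evaluated at $\chi(r)$. Using $e^x\geq1+x$ and $\ln\sigma\leq\sigma-1$, we find for $p>0$
\begin{align}
r^3&\left(\tfrac12p^2+\delta Gp^6\right)=p\left(ae^{2w}\sigma^{-1}+be^{-2w}\sigma^{-5}\right)\nonumber\\
&\geq p\left[a+b+2(a-b)w+(a+5b)(1-\sigma)\right]\nonumber\\
&=p\,(a+b)-\frac{\diff}{\diff r}(Fw)\;.\label{calibration}
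\end{align}
Where $p=0$, the last line equals $-F/r$, so the inequality also holds.

The boundary terms vanish. At large $r$, finiteness of $E$ gives $\chi\leq C/r$, and hence $Fw\to0$. At small $r$, eq.~\eqref{Morrey} gives $z^{-1/2}\leq Cr^{1/3}$, and hence $|Fw|\leq Cz^{-1/2}\ln^2z\to0$. Integrating \eqref{calibration}, we obtain
\begin{equation}
E\geq2\pi^2\!\int_0^\infty\!(a+b)\,\diff\chi=\frac{4\pi^2R^2}{5}\left(\frac25+2+\frac{12}5\right)=B_0\,.
\end{equation}
Equality requires $w=0$ and $\sigma=1$. Thus $\chi_*$ is a minimizer, and the rearrangement of any minimizer is $\chi_*$.

\section*{Appendix C: existence of the instanton.}

We embed field space in $\mathbb R^5$ by
\begin{equation}
n=\left(z^{-3/2}\tanh\chi\;u,\ \int_0^\chi z^{-3/2}\diff\chi\right).
\end{equation}
After adding the limit point $\chi=\infty$, the image is a topological four-sphere. The admissible configurations are those with $n\in W^{1,6}_{\rm loc}$, with $\chi\in L^4$ and $\d\chi\in L^2$, and with finite $S$. Since $(\d n)^2\leq Cz^{-3}Y$, the last term of \eqref{action} bounds $\|\d n\|_6$. By \eqref{Morrey}, $n$ is uniformly continuous. Together with $\chi\in L^4$, this implies $\phi\to0$ at infinity. So $Q$ is well defined, and it equals the sum of the local degrees of $n$ around the poles.

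Take a minimizing sequence $\phi_j$ with $Q\neq0$. By \eqref{Morrey}, $\chi_j>1$ on a ball of fixed radius around every pole. The Sobolev inequality $\|\chi\|_4\leq C\|\d\chi\|_2$ then shows that the poles are covered by a bounded number of unit balls. Along a subsequence, these form clusters of bounded diameter whose mutual distances diverge.

We translate each cluster in turn to the origin. By the Arzel\`a-Ascoli theorem, a further subsequence of $n_j$ converges locally uniformly. The limit has $\chi\in L^4$, so its poles form a null set. Away from them, the Lagrangian is continuous in $\phi$ and convex in $\d\phi$. The action is therefore lower semicontinuous, and each limit is admissible with $S\leq B$.

Now choose a ball that contains the cluster and all poles of its limit. For large $j$ it meets no other cluster, and the local degree of $n_j$ in it equals the degree of the limit. The degrees of the clusters add up to a non-zero number. Hence one limit has $Q\neq0$, and it is a minimizer. The rescaling $x\to\delta^{1/4}x$ gives $B\propto\sqrt\delta$, and likewise $q\propto\sqrt\delta$. This proves (i).

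\section*{Appendix D: upper bound on the action.}

As a trial configuration we take $\chi=\chi_*(r)$ and let $u(x/r)$ be a conformal dilation of $S^3$ by a factor $k\geq1$. It has $|Q|=1$ and $E=B_0$. Moreover, $(\d u)^2=3\ell^2/r^2$, where
\begin{equation}
\ell=\frac{2k}{k^2+1-(k^2-1)\cos\theta}\leq k\;.
\end{equation}
The angular integrals are $\int\ell^2=8\pi^2k/(k+1)^2\leq8\pi^2/k$ and $\int\ell^3=2\pi^2$. It follows that $\int\ell^6\leq2\pi^2k^3$.

Using $\tanh\chi\leq\min(1,\chi)$, we find $\int r\tanh^2\!\chi_*\,\diff r\leq29R^2/50$. The angular kinetic term is therefore at most $29B_0/(16k)$.

The same inequality gives $\tanh\chi_*\leq\frac{25}{32}rp_*$. Hence $Y\leq p_*^2(1+2\ell^2)$ and, by convexity, $Y^3\leq9p_*^6(1+2\ell^6)$. The angular average of $Y^3$ is then at most $27k^3p_*^6$. The regions $r<R$ and $r>R$ contribute
\begin{equation}
\delta\int\diff^4x\,z^{-9}p_*^6=\left(\frac14+\frac1{140}\right)B_0=\frac9{35}B_0\;.
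\end{equation}
Altogether,
\begin{equation}
B\leq B_0\left(1+\frac{29}{16k}+7\epsilon k^3\right).
\end{equation}
The choice $k=\epsilon^{-1/4}/2$, together with appendix B, proves (ii).

\section*{Appendix E: scalar charge.}

Given a minimizer, we shift its asymptotic value by
\begin{equation}
\phi\to\phi+\phi_0\,\sqrt{1+h^2}\,\max(1-\chi/\chi_1,0)\;.
\end{equation}
The first variation of $S$ defines $q$. Any other Lipschitz shift with bounded support in field space gives the same result, since the difference preserves the boundary condition and the minimizer is stationary.

For small $\phi_0$, the shift maps the region $\chi<\chi_1$ to itself and leaves the rest unchanged. So the term with $G$ is unaffected. Write $Y=(\d\phi)^2/(1+h^2)$ and $t=\tanh\chi$. In the region $\chi<\chi_1$, the variation of $Y/2$ is $-(u\cdot\phi_0)(\d\chi)^2/\chi_1$, up to terms bounded by $C|\phi_0|(t|\d\chi||\d u|+t^2|\d u|^2)$. The variation of the $\epsilon$-term is bounded by $C|\phi_0|$ times this term itself.

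Since $E\geq B_0$, the angular kinetic term and the $\epsilon$-term add up to at most $B-B_0$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{qformula}
q=\frac1{\chi_1}\int_{\chi<\chi_1}\!\diff^4x\;u\,(\d\chi)^2+\mathcal O\left(\sqrt{B(B-B_0)}\right).
\end{equation}
We now fix $\delta$ and take any sequence of minimizers with $\epsilon_j\to0$, each with a pole at the origin. By \eqref{window}, the error term tends to zero. We evaluate the integral in three steps.

\textit{Convergence of $\chi$.} Along a subsequence, $\chi_j\to\chi$ almost everywhere, and $\d\chi_j$ converges weakly in $L^2$. By \eqref{Morrey}, $\psi(\chi_j)$ converges locally uniformly, so the limit has a pole at the origin. Lower semicontinuity and appendix B give $B_0\leq E[\chi]\leq\lim E[\chi_j]=B_0$. The sextic term and the kinetic terms of $\min(\chi,\chi_1)$ and $\max(\chi,\chi_1)$ are separately lower semicontinuous, so each of them converges. Hence $\d\min(\chi_j,\chi_1)$ converges strongly in $L^2$. None of these three terms increases under rearrangement, and their sum is minimal, so each has the same value as for $\chi_*$. In particular,
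\begin{equation}\label{outer}
\int_{\chi<\chi_1}\diff^4x\,(\d\chi)^2=\frac{16}{25}\pi^2R^2\;.
\end{equation}

\textit{Positivity of $\chi$.} We have $\chi\geq\chi_1$ on some ball $r\leq\rho$. Let $v=\chi_1\min(1,\rho^2/r^2)$, and let $D$ denote the kinetic integral. The function $\max(\chi,v)$ has a pole and the same sextic term as $\chi$. Minimality thus gives $D[\max(\chi,v)]\geq D[\chi]$. From $D[\max]+D[\min]=D[\chi]+D[v]$ we get $D[\min(\chi,v)]\leq D[v]$. But $v$ is the unique minimizer of $D$ among decaying functions that equal $\chi_1$ on the ball. Therefore $\chi\geq v>0$.

\textit{Alignment of $u$.} The vectors $N_j=t_ju_j$ are bounded and satisfy $(\d N_j)^2\leq Y_j$. Along a subsequence they converge to some $N$ almost everywhere and weakly in $H^1_{\rm loc}$. Furthermore,
\begin{equation}
t_j\,\d N_j-N_j\,\d t_j=t_j^2\,\d u_j\to0\quad\text{in }L^2\;,
\end{equation}
because the angular kinetic term tends to zero. Hence $t\,\d N=N\,\d t$. Since $t$ is locally bounded away from zero, $N/t$ is a constant unit vector $e$, and $u_j\to e$ almost everywhere.

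Inserting this and \eqref{outer} in \eqref{qformula} gives $q\to\frac85\pi^2R^2e=\frac5{12}B_0e$. Every sequence of minimizers has such a subsequence, which proves (iii).

\section*{Appendix F: non-zero background.}

A configuration with $Q\neq0$ and $\chi\to\chi_0$ at infinity attains both $\chi=\infty$ and $\chi=0$. The functional $E$ is the sum of its values on $\max(\chi,\chi_0)$ and $\min(\chi,\chi_0)$. We bound the two parts in turn.

Denote the quadratic and sextic terms of $E$ by $E_2$ and $E_6$. Optimizing over rescalings of $x$, appendix B gives $2\sqrt{E_2E_6}\geq B_0$ for any field that has a pole and vanishes at infinity. We apply this to $\tilde\chi$, defined by
\begin{equation}
\tfrac35+\tilde\chi=\frac{\frac35+\max(\chi,\chi_0)}{Z}\,,\qquad Z=\frac{5z_0}{3}\geq1\;.
\end{equation}
This map multiplies $E_2$ by $Z^{-2}$ and $E_6$ by at most $Z^9Z^{-6}=Z^3$. The first part is therefore at least $B_0/\sqrt Z$.

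For the second part, let $z_0>4$. After rearranging $\chi_0-\min(\chi,\chi_0)$, the field grows with $r$ from $\chi(0)\leq\chi_1$. Let $\rho$ be the radius where $z=4$. H\"older's inequality, applied inside and outside of this radius, gives
\begin{equation}
E_6\geq\frac{2\pi^2\delta\,(2/5)^5I^6}{\rho^2}\,,\qquad E_2\geq2\pi^2\rho^2(z_0-4)^2\;,
\end{equation}
where $I=\int_0^{\ln4}e^{-y/2}y^{1/6}\diff y$. Expanding the exponential to third order yields the lower bound $I>0.877$. Hence
\begin{equation}
E_2+E_6\geq\frac{5\sqrt3}{96}I^3(z_0-4)B_0>0.06\,(z_0-4)B_0\;.
\end{equation}
Adding the two parts proves \eqref{background}.

\section*{Appendix G: neglected terms.}

\textit{Gauge fields.} They replace $\d u$ by $Du$ and add a non-negative Yang-Mills action. The inequality $S\geq E[\chi]$ still holds, and the trial configuration of appendix D remains available. The bounds \eqref{window} are therefore valid for any gauge coupling. We have proved (i) and (iii) only without gauge fields.

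\textit{Potential.} For $\lambda\geq0$, the potential can only increase the action. On the profile \eqref{profile} it contributes less than $1.3\lambda R^4$, which is below $10^{-2}$ for our parameters.

\textit{Gravitational backreaction.} Here we only give an estimate. On the profile \eqref{profile}, the Einstein constraint equation gives a relative correction to the radial metric of $8z^2(1+3\ln z)/(75\xi)$. It reaches unity at a value $z_g$, which is about $2\cdot10^3$ for $\xi=10^7$. The region $z>z_g$ carries the fraction $z_g^{-1/2}(11+3\ln z_g)/12$ of $B_0$. This is about $6\%$ for $\xi=10^7$ and vanishes as $\xi\to\infty$. A correction of this size is compensated by a shift of $\delta$.

\end{document}
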